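\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\rk}{\operatorname{rk}_p}
\numberwithin{equation}{section}

\begin{document}
\title{Normal Subgroups of Exponent $p$ in Finite $p$-Groups and a Question of Glauberman and Mazza}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq5$ be a prime. We prove that a finite $p$-group with an
elementary abelian subgroup of order $p^r$ has a normal subgroup of order
$p^r$, exponent $p$ and nilpotency class at most four. There is no
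restriction on $r$. We deduce that a finite group with a maximal
elementary abelian $p$-subgroup of rank $n\geq1$ has $p$-rank at most
$p^{n-1}$. This bound is attained for every $n$. It answers, for all
primes $p\geq5$, a question of Glauberman and Mazza, who proved the case
$n=2$.
\end{abstract}

\section{Introduction}

The problem of replacing an abelian subgroup of a finite $p$-group by a
normal subgroup of the same order has been studied since Alperin's work
on large abelian subgroups \cite{Alperin}.

All groups in this paper are finite. We write $x^y=y^{-1}xy$ and
$[x,y]=x^{-1}x^y$, and $[x,y,z]$ means $[[x,y],z]$. The normal closure of
$A$ in $G$ is $A^G$, and $\gamma_i(G)$ is the $i$th term of the lower
central series. For a $p$-group $X$, put
\[
\lambda(X)=\log_p|X|.
\]
We say that $X$ has \emph{exponent $p$} if $x^p=1$ for all $x\in X$. The
\emph{rank} of an elementary abelian $p$-group $E$ is $\lambda(E)$, and
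the \emph{$p$-rank} $\rk(G)$ is the largest rank of an elementary abelian
$p$-subgroup of $G$. An elementary abelian $p$-subgroup is \emph{maximal}
if no other elementary abelian $p$-subgroup contains it.

A maximal elementary abelian $p$-subgroup can have much smaller rank than
the group itself. Those of rank two govern the torsion-free rank of the
group of endotrivial modules; see, for example, \cite{CGMN}. In this
connection Glauberman and Mazza proved the following result in 2010.

\begin{prop}[{\cite[Theorem A]{GM}}]\label{prop:GM}
Let $p$ be an odd prime and $G$ a $p$-group. If $G$ has a maximal
elementary abelian subgroup of rank $2$, then $\rk(G)\leq p$.
\end{prop}

They asked whether this extends to arbitrary rank.

\begin{ques}[Glauberman--Mazza \cite{GM}]\label{ques:GM}
Let $p$ be an odd prime and $G$ a $p$-group with a maximal elementary
abelian subgroup of rank $n$. Is $\rk(G)\leq p^{n-1}$?
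\end{ques}

Under this hypothesis, linear algebra shows that every \emph{normal}
elementary abelian subgroup has rank at most $p^{n-1}$. The difficulty is
that a $p$-group need not have a normal elementary abelian subgroup of
rank $\rk(G)$; see the examples of Alperin and of Glauberman cited in
\cite[Section~1]{HPPS}. We show that normal subgroups of exponent $p$ and
small class can be used instead. Our main tool is the following theorem.

\begin{thm}\label{thm:char}
Let $p\geq5$ be a prime and $H$ a $p$-group. Then $H$ has a
characteristic subgroup $N$ of exponent $p$ and nilpotency class at most
$4$ such that
\[
|N|\geq|A|
\]
for every normal elementary abelian subgroup $A$ of $H$.
\end{thm}

A replacement argument going back to Glauberman \cite{Gl97} then allows
us to treat all elementary abelian subgroups.

\begin{thm}\label{thm:normal}
Let $p\geq5$ be a prime, $G$ a $p$-group, and $A$ an elementary abelian
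subgroup of $G$. Then $G$ has a normal subgroup $N\leq A^G$ of order
$|A|$, exponent $p$ and nilpotency class at most $4$.
\end{thm}

As an application, we answer Question~\ref{ques:GM} for every $p\geq5$
and every $n$.

\begin{thm}\label{thm:rank}
Let $p\geq5$ be a prime and $G$ a finite group. If $G$ has a maximal
elementary abelian $p$-subgroup of rank $n\geq1$, then
\[
\rk(G)\leq p^{n-1}.
\]
\end{thm}

The bound is best possible. Indeed, let $V$ be elementary abelian of rank
$n-1$ and let $G=C_p\wr V$ be the regular wreath product. The base group
has rank $p^{n-1}$. If $Z$ is its diagonal subgroup, then
$C_G(V)=Z\times V$, so $Z\times V$ is maximal elementary abelian of rank
$n$.

We record two consequences, one for cohomology and one for automorphism
groups.

\begin{cor}\label{cor:coh}
Let $p\geq5$ be a prime dividing the order of a finite group $G$, and let
$X$ be the spectrum of the even-degree part of $H^*(G,\Fp)$. Then every
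irreducible component of $X$ has dimension at least $1+\log_p\dim X$.
\end{cor}

\begin{cor}\label{cor:aut}
Let $p\geq5$ be a prime, and let a $p$-group $P$ act by automorphisms on
a $p$-group $G$. If every subgroup of exponent $p$ in $C_G(P)$ has order
at most $p^k$, then $\rk(G)\leq k|P|$.
\end{cor}

To our knowledge, the best bound for general $n$ that the literature
provides in Question~\ref{ques:GM} is quadratic in $p^{n-1}$. MacWilliams
\cite[Theorem~B]{MacW}, improving a theorem of Thompson, showed for odd
$p$ that a $p$-group whose normal elementary abelian subgroups have rank
at most $m$ has $p$-rank at most $m(m+4)/4$; see also
\cite[Theorem~1.1]{HPPS}. This applies with $m=p^{n-1}$, and
Theorem~\ref{thm:rank} replaces $m(m+4)/4$ by $m$.

Concerning Theorem~\ref{thm:normal}, let $p$ be odd and $|A|=p^r$. A
normal elementary abelian subgroup of order $p^r$ exists if $r\leq5$, by
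Jonah and Konvisser \cite{JK}, and if $p>4r-7$, by Alperin and Glauberman
\cite{AG}. Glauberman \cite{Gl08} obtained analogous results for
subgroups of small class, again with $r$ bounded in terms of $p$. To
answer Question~\ref{ques:GM} one must handle $r=p^{n-1}+1$, so it is
essential that Theorem~\ref{thm:normal} imposes no bound on $r$.

Our argument does not cover $p=3$, and we leave Question~\ref{ques:GM}
open for $p=3$ and $n\geq3$.

The remaining sections are arranged as follows. Section~2 introduces
filtrations indexed by real numbers and proves Theorem~\ref{thm:char}.
Section~3 treats normal closures of elementary abelian subgroups and
proves Theorem~\ref{thm:normal}. Section~4 contains the proofs of
Theorem~\ref{thm:rank} and Corollaries~\ref{cor:coh} and~\ref{cor:aut}.

\section{Proof of Theorem \ref{thm:char}}

We use the Lazard correspondence in the following form.

\begin{lem}[{Lazard; see \cite[Section~10.2]{Khukhro}}]\label{lem:lazard}
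Let $N$ be a $p$-group of class less than $p$. The set $N$ carries a Lie
ring structure, compatible with automorphisms and with passage to
subgroups, in which $kx=x^k$ for all integers $k$. The subgroups are the
subrings, the normal subgroups are the ideals, and $xY=x+Y$ for every
normal subgroup $Y$. The two lower central series coincide, and two
elements commute if and only if their Lie bracket is zero.
\end{lem}

In particular, the elements with $x^p=1$ form a subgroup. Hence if such a
group $N$ is generated by elements of order $p$, then it has exponent $p$
and is a Lie algebra over $\Fp$.

For the rest of this section, $p\geq5$ and $H$ is a nontrivial $p$-group.

\begin{defi}
A \emph{filtration} of $H$ is a family $F=(F_t)_{t\in\mathbb R}$ of normal
subgroups of $H$ such that $F_t=H$ for $t\leq0$, $F_t=1$ for all large
$t$, and
\[
F_t=\bigcap_{u<t}F_u,\qquad [F_s,F_t]\leq F_{s+t}
\qquad(s,t\in\mathbb R).
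\]
\end{defi}

By normality, the commutator condition needs to be checked only for
$s,t>0$. Put $F_{t+}=\bigcup_{u>t}F_u$, and call $t$ a \emph{jump} of $F$
if $F_t\neq F_{t+}$. There are finitely many jumps, all nonnegative. If
$F_t\neq1$, then $F_t=F_a$ for the least jump $a\geq t$. Define
\[
\mu_1(F)=\sum_t t\,\lambda(F_t/F_{t+}),\qquad
\mu_2(F)=\sum_t t^2\,\lambda(F_t/F_{t+}).
\]
The \emph{sum} of two filtrations $F$ and $F'$ is given by
\begin{equation}\label{eq:sum}
(F+F')_t=\prod_{a+b\geq t}(F_a\cap F'_b).
\end{equation}
The product is the same whether $a$ and $b$ range over all real numbers
or only over the jumps of $F$ and $F'$, respectively.

\begin{lem}\label{lem:sum}
If $F$ and $F'$ are filtrations of $H$, then so is $F+F'$. Moreover,
\[
\mu_1(F+F')=\mu_1(F)+\mu_1(F'),\qquad
\mu_2(F+F')\leq2\mu_2(F)+2\mu_2(F'),
\]
and the inequality is strict unless $F=F'$.
\end{lem}

\begin{proof}
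Put $X_{a,b}=F_a\cap F'_b$. Then
$[X_{a,b},X_{a',b'}]\leq X_{a+a',b+b'}$. Commutators distribute over
products of normal subgroups, so $F+F'$ satisfies the commutator
condition. The other conditions are clear from the description of
\eqref{eq:sum} by jumps.

Let $\Omega$ be the set of pairs $(a,b)$ with $a$ a jump of $F$ and $b$ a
jump of $F'$, ordered componentwise. For $(a,b)\in\Omega$, put
\[
Y_{a,b}=(F_{a+}\cap F'_b)(F_a\cap F'_{b+}),\qquad
m(a,b)=\lambda(X_{a,b}/Y_{a,b}).
\]
For an upward closed subset $U$ of $\Omega$, let $X_U$ be the product of
the $X_{a,b}$ with $(a,b)\in U$. We claim that
\begin{equation}\label{eq:boxes}
\lambda(X_U)=\sum_{(a,b)\in U}m(a,b).
\end{equation}
This is trivial if $U$ is empty. Otherwise let $(a,b)$ be the
lexicographically least element of $U$, and put
$U'=U\setminus\{(a,b)\}$. Then $U'$ is upward closed, and
\[
Y_{a,b}\leq X_{U'}\leq F_{a+}(F_a\cap F'_{b+}).
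\]
Dedekind's law gives $X_{a,b}\cap X_{U'}=Y_{a,b}$. Hence
$\lambda(X_U)=\lambda(X_{U'})+m(a,b)$, and \eqref{eq:boxes} follows by
induction.

The sets defined by $a\geq t$, by $b\geq t$ and by $a+b\geq t$ give
$X_U=F_t$, $F'_t$ and $(F+F')_t$, respectively. Thus, for $j=1,2$, the
numbers $\mu_j(F)$, $\mu_j(F')$ and $\mu_j(F+F')$ are
\[
\sum_\Omega a^jm(a,b),\qquad \sum_\Omega b^jm(a,b),\qquad
\sum_\Omega(a+b)^jm(a,b).
\]
So $\mu_1$ is additive, and
\[
2\mu_2(F)+2\mu_2(F')-\mu_2(F+F')=\sum_\Omega(a-b)^2m(a,b)\geq0.
\]
If equality holds, then $m(a,b)=0$ whenever $a\neq b$. In that case
\eqref{eq:boxes} gives
$\lambda(F_t\cap F'_t)=\lambda(F_t)=\lambda(F'_t)$ for every $t$, so
$F=F'$.
\end{proof}

Put $\theta=1/5$. We call a filtration $F$ \emph{admissible} if
$F_{1+}=1$ and $F_{\theta+}$ has exponent $p$.

\begin{lem}\label{lem:admissible}
Let $F$ be a filtration with $F_{1+}=1$. Then $F_{\theta+}$ has class at
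most $4$. If $F_{\theta+}$ is generated by elements of order $p$, then
$F$ is admissible.
\end{lem}

\begin{proof}
We have $F_{\theta+}=F_a$ for some $a>1/5$, and
$\gamma_5(F_a)\leq F_{5a}=1$. Since $4<p$, the second assertion follows
from Lemma~\ref{lem:lazard}.
\end{proof}

We call an admissible filtration \emph{optimal} if it maximizes $\mu_1$
among all admissible filtrations and, subject to this, minimizes $\mu_2$.
Obtaining a canonical filtration from strict convexity is an idea
familiar from Kempf's work in invariant theory \cite{Kempf}. The
measuring argument of Chermak and Delgado \cite{CD} is a related device
for subgroups.

\begin{lem}\label{lem:optimal}
The group $H$ has exactly one optimal filtration. Its terms are
characteristic in $H$.
\end{lem}

\begin{proof}
Every filtration has the form $F_t=\langle H_i:t_i\geq t\rangle$ for some
chief series $H=H_1>\cdots>H_{d+1}=1$ and some real numbers
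$0\leq t_1\leq\cdots\leq t_d$. Fix the chief series. Such a tuple defines
an admissible filtration if and only if the following hold:
\begin{enumerate}
\item $t_d\leq1$;
\item $t_i\leq\theta$ whenever $H_i$ does not have exponent $p$;
\item $t_i+t_j\leq t_k$ whenever $[H_i,H_j]$ lies in $H_k$ but not in
$H_{k+1}$.
\end{enumerate}
These tuples form a compact set containing $0$, on which
$\mu_1=\sum t_i$ and $\mu_2=\sum t_i^2$ are continuous. There are
finitely many chief series, so an optimal filtration exists.

Suppose that $F$ and $F'$ are optimal, and define a filtration $F''$ by
$F''_t=(F+F')_{2t}$. Then $F''_{1+}=1$. The group $F''_{\theta+}$ is the
product of the subgroups $F_a\cap F'_b$ with $a+b>2\theta$. Each of these
lies in $F_{\theta+}$ or in $F'_{\theta+}$, and so has exponent $p$. By
Lemma~\ref{lem:admissible}, $F''$ is admissible. Now
\[
\mu_1(F'')=\tfrac12\mu_1(F+F')=\mu_1(F),\qquad
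\mu_2(F'')=\tfrac14\mu_2(F+F').
\]
If $F\neq F'$, Lemma~\ref{lem:sum} gives $\mu_2(F'')<\mu_2(F)$, a
contradiction. Hence the optimal filtration is unique, and every
automorphism of $H$ preserves it.
\end{proof}

To bound $|F_{\theta+}|$ from below, we shall perturb the optimal
filtration by means of its graded Lie ring. In the next two lemmas,
$L=\bigoplus_{t>0}L_t$ is a Lie ring of $p$-power order, graded by the
positive real numbers, on which $H$ acts by automorphisms preserving the
grading. A \emph{submodule} is a graded $H$-invariant additive subgroup.
For a graded group $X$ and an interval $I$, write
$X_I=\bigoplus_{t\in I}X_t$. Both proofs adapt counting arguments of
Thompson \cite{Thompson}; for the first, see also
\cite[Theorem~3.3]{GSK}.

\begin{lem}\label{lem:subring}
There is a submodule $P\leq L_{(0,2\theta]}$ such that $[P,P]\leq P$ and
\[
\lambda(L_{(0,2\theta]}/P)\leq2\lambda(L_{(\theta,2\theta]}).
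\]
\end{lem}

\begin{proof}
Consider the submodules $P$ of $L$ that are subrings and satisfy
\begin{equation}\label{eq:balance}
\lambda\bigl((L/P)_{(0,\theta]}\bigr)\leq
\lambda\bigl((L/P)_{(\theta,2\theta]}\bigr).
\end{equation}
One example is $L$. Choose $P$ minimal. Since \eqref{eq:balance} implies
the required inequality, it remains to show that $P\leq L_{(0,2\theta]}$.

Suppose not, and let $s>2\theta$ be least with $P_s\neq0$. Since $H$ is a
$p$-group, there is a nonzero $H$-invariant homomorphism $f:P_s\to\Fp$.
Extend $f$ by zero on the other homogeneous components of $P$, and put
\[
R=\{x\in P:f([x,y])=0\text{ for all }y\in P\},\qquad P^*=R\cap\ker f.
\]
Both are submodules. The identity $[[x,y],z]=[x,[y,z]]-[y,[x,z]]$ shows
that $R$ is a subring. As $f([R,R])=0$, so is $P^*$. Moreover, $P^*<P$,
and $P^*_t=R_t$ for $t\neq s$.

Let $0<t\leq\theta$. The pairing
\[
P_t/R_t\times P_{s-t}/R_{s-t}\longrightarrow\Fp
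\]
induced by $(x,y)\mapsto f([x,y])$ is nondegenerate on both sides, so the
two quotients have the same order. We have $\theta<s-t<s$. By the choice
of $s$, either $P_{s-t}=0$ or $s-t\in(\theta,2\theta]$. Summing over $t$,
we obtain
\[
\lambda\bigl((P/P^*)_{(0,\theta]}\bigr)\leq
\lambda\bigl((P/P^*)_{(\theta,2\theta]}\bigr).
\]
Thus $P^*$ also satisfies \eqref{eq:balance}, contrary to minimality.
\end{proof}

\begin{lem}\label{lem:pair}
There are submodules $K$ and $M$ such that
\[
K\leq L_{(0,2\theta]}\leq M\leq L_{(0,4\theta]},\qquad
[K,K]\leq K,\qquad [K,M]\leq M,
\]
and
\[
\lambda(L/K)+\lambda(L/M)\leq2\lambda(L_{(\theta,\infty)}).
\]
\end{lem}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem:subring}. Consider the pairs of
submodules $K\leq P$ and $M\leq L_{(0,4\theta]}$ with
\begin{equation}\label{eq:pair}
[K,K]\leq K,\qquad [K,M]\leq M,\qquad
\lambda(P/K)\leq\lambda(M_{(2\theta,\infty)}).
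\end{equation}
One such pair is $(P,0)$. Choose a pair with $|M|$ as large as possible.

We claim that $L_{(0,2\theta]}\leq M$. Otherwise let $s\leq2\theta$ be
greatest with $M_s\neq L_s$. Since $H$ is a $p$-group, there is an element
$v\in L_s\setminus M_s$ whose image in $L_s/M_s$ is fixed by $H$. Put
\[
K^*=\{x\in K:[x,v]\in M\},\qquad M^*=M+\mathbb Zv+[K,v].
\]
These subgroups are graded because $v$ is homogeneous. They are
$H$-invariant because $v^h\in v+M$ for $h\in H$ and $[K,M]\leq M$. Also
$M<M^*\leq L_{(0,4\theta]}$. For $x,x'\in K^*$ and $y\in K$,
\begin{align*}
[[x,x'],v]&=[x,[x',v]]-[x',[x,v]]\in M,\\
{[x,[y,v]]}&=[[x,y],v]+[y,[x,v]]\in[K,v]+M.
\end{align*}
Hence $[K^*,K^*]\leq K^*$ and $[K^*,M^*]\leq M^*$. The map
$x\mapsto[x,v]$ induces an isomorphism
\[
K/K^*\cong([K,v]+M)/M.
\]
The group on the right lies in degrees greater than $s$. By the choice of
$s$, it therefore lies in degrees greater than $2\theta$. It follows that
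\[
\lambda(M^*_{(2\theta,\infty)})
=\lambda(M_{(2\theta,\infty)})+\lambda(K/K^*)\geq\lambda(P/K^*).
\]
So $(K^*,M^*)$ satisfies \eqref{eq:pair}, contrary to the choice of $M$.
This proves the claim.

We now have
\begin{align*}
\lambda(L/K)&=\lambda(L_{(2\theta,\infty)})+\lambda(L_{(0,2\theta]}/P)
+\lambda(P/K),\\
\lambda(L/M)&=\lambda(L_{(2\theta,\infty)})-\lambda(M_{(2\theta,\infty)}).
\end{align*}
Adding these equations and using \eqref{eq:pair} and
Lemma~\ref{lem:subring} gives the stated inequality.
\end{proof}

The next lemma moves all jumps of a filtration away from $1$, with a
controlled decrease in $\mu_1$.

\begin{lem}\label{lem:lower}
Let $F$ be a filtration with $F_{1+}=1$. Then there are a real number
$\varepsilon>0$ and a filtration $D$ such that $D_t\leq F_t$ for all $t$
and
\[
D_{(1-\varepsilon)+}=1,\qquad
\mu_1(D)\geq\mu_1(F)-\varepsilon\lambda(F_{\theta+}).
\]
\end{lem}

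\begin{proof}
Put $L_t=F_t/F_{t+}$ for $t>0$. In the usual way, the group commutator
makes $L=\bigoplus_{t>0}L_t$ a graded Lie ring, and $H$ acts on it by
conjugation. Note that
$\lambda(L_{(\theta,\infty)})=\lambda(F_{\theta+})$. Take $K$ and $M$ as
in Lemma~\ref{lem:pair}. For $t>0$, let
\[
F_t^{(0)}\leq F_t^{(1)}\leq F_t^{(2)}=F_t
\]
be the preimages in $F_t$ of $K_t$, $M_t$ and $L_t$. They are normal in
$H$. The inclusions $[K,K]\leq K$ and $[K,M]\leq M$ give
\begin{equation}\label{eq:refined}
[F_s^{(i)},F_t^{(j)}]\leq F_{s+t}^{(\min\{i+j,2\})}\qquad(s,t>0).
\end{equation}

Let $J$ be the set of positive jumps of $F$. Choose $\varepsilon>0$
smaller than the distance between any two distinct members of the finite
set $\{0,1\}\cup J\cup(J+J)$. For $t\in J$ and $i\in\{0,1,2\}$, put
\[
w(t,i)=t-i\varepsilon/2>0.
\]
The groups $F_t^{(i)}$ form a chain, descending as $w(t,i)$ increases.
Define $D_u=H$ for $u\leq0$, and
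\[
D_u=\langle F_t^{(i)}:t\in J,\ w(t,i)\geq u\rangle\qquad(u>0).
\]
Clearly $D_u\leq F_u$. To see that $D$ is a filtration, it suffices to
show that
\[
[F_s^{(i)},F_t^{(j)}]\leq D_{w(s,i)+w(t,j)}\qquad(s,t\in J).
\]
If $s+t\in J$, this follows from \eqref{eq:refined}. If $s+t\notin J$,
then either $F_{s+t}=1$, or $F_{s+t}=F_a^{(2)}$ for some $a\in J$ with
$a>s+t$. In the latter case $w(a,2)=a-\varepsilon>s+t$. So in both cases
$F_{s+t}\leq D_{s+t}$, and the inclusion again holds.

Every $t\in J$ with $t<1$ satisfies $t<1-\varepsilon$. Since $4\theta<1$,
we have $K_1=M_1=0$, so $F_1^{(0)}=F_1^{(1)}=1$. Hence
$D_{(1-\varepsilon)+}=1$.

Finally, for $t\in J$, the sections $K_t$, $M_t/K_t$ and $L_t/M_t$ occur
in $D$ at $t$, $t-\varepsilon/2$ and $t-\varepsilon$, respectively.
Therefore
\begin{align*}
\mu_1(F)-\mu_1(D)
&=\frac\varepsilon2\lambda(M/K)+\varepsilon\lambda(L/M)\\
&=\frac\varepsilon2\bigl(\lambda(L/K)+\lambda(L/M)\bigr)
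\leq\varepsilon\lambda(F_{\theta+}),
\end{align*}
by Lemma~\ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We may assume that $H\neq1$. Let $F$ be the optimal filtration, and put
$N=F_{\theta+}$. Then $N$ has exponent $p$. It has class at most $4$ by
Lemma~\ref{lem:admissible} and is characteristic by
Lemma~\ref{lem:optimal}.

Let $A$ be a normal elementary abelian subgroup of $H$. Take
$\varepsilon$ and $D$ as in Lemma~\ref{lem:lower}, and define
\[
B_t=\begin{cases}
H,&t\leq0,\\
A,&0<t\leq\varepsilon,\\
1,&t>\varepsilon.
\end{cases}
\]
Since $A$ is normal and abelian, $B$ is a filtration, and
$\mu_1(B)=\varepsilon\lambda(A)$.

The jumps of $D$ are at most $1-\varepsilon$ and those of $B$ are at most
$\varepsilon$, so $(D+B)_{1+}=1$. The group $(D+B)_{\theta+}$ is the
product of the subgroups $D_a\cap B_b$ with $a+b>\theta$. If $b>0$, such
a subgroup lies in $A$. If $b\leq0$, then $a>\theta$, and it lies in $N$.
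Thus $D+B$ is admissible by Lemma~\ref{lem:admissible}. The optimality of
$F$ and Lemma~\ref{lem:sum} now give
\[
\mu_1(F)\geq\mu_1(D)+\mu_1(B)
\geq\mu_1(F)-\varepsilon\lambda(N)+\varepsilon\lambda(A).
\]
Hence $|A|\leq|N|$.
\end{proof}

\section{Elementary Abelian Subgroups and Their Normal Closures}

Glauberman \cite{Gl97} showed that, for $p\geq5$, an abelian subgroup of
largest order in a $p$-group can be chosen normal in its normal closure.
Lynd \cite{Lynd} applied this circle of ideas to quadratic offenders. We
need the version for elementary abelian subgroups of a prescribed order.
We claim no novelty for that statement, but include a proof for
completeness.

The proof passes to a limit of conjugates, as in \cite{Gl97,AG}. To see
that the limit is abelian, we interpolate along a conjugation orbit and
take leading coefficients, as Duan and An do for quadratic elements in
\cite[Lemma~2.4]{DA}. Linear maps act on the right.

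\begin{lem}\label{lem:limit}
Let $p\geq5$, let $T$ be a finite-dimensional Lie algebra over $\Fp$, and
let $\beta$ be an automorphism of $T$ such that $\Delta=\beta-1$ satisfies
$\Delta^3=0$. Let $T=T_0\geq\cdots\geq T_d=0$ be subspaces with
$T_i\Delta\leq T_{i+1}$ for $i<d$. If $A$ is an abelian subalgebra with
$A\beta\neq A$, then there is an abelian subalgebra $A^*$ with
\[
\dim A^*=\dim A,\qquad
\sum_{i=0}^d\dim(A^*\cap T_i)>\sum_{i=0}^d\dim(A\cap T_i).
\]
\end{lem}

\begin{proof}
Let $z$ be an indeterminate. On $T[z]=T\otimes\Fp[z]$, consider the
mutually inverse $\Fp[z]$-linear maps
\[
\beta(z)=1+z\Delta+\binom z2\Delta^2,\qquad
\beta(z)^{-1}=1-z\Delta+\binom{z+1}2\Delta^2.
\]
For a subspace $U\leq T$, put $\Lambda(U)=U[z]\beta(z)$. Let $U^*$ consist
of $0$ and the leading coefficients of the nonzero elements of
$\Lambda(U)$.

We first show that $U^*$ is a subspace of dimension $\dim U$. Use a
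subscript $j$ to denote the polynomials of degree at most $j$. Taking the
coefficient of $z^j$ identifies $\Lambda(U)_j/\Lambda(U)_{j-1}$ with a
subspace of $T$. These subspaces increase with $j$, since
$z\Lambda(U)\leq\Lambda(U)$, and their union is $U^*$. Hence $U^*$ is a
subspace, and $\dim\Lambda(U)_j/j$ tends to $\dim U^*$ as $j\to\infty$.
On the other hand,
\[
U[z]_{j-2}\,\beta(z)\leq\Lambda(U)_j\leq U[z]_{j+2}\,\beta(z),
\]
so this limit equals $\dim U$.

Let $x,y\in A$. The polynomial $[x\beta(z),y\beta(z)]$ has degree at most
$4<p$. It vanishes at $k=0,\ldots,p-1$, because $\beta(k)=\beta^k$ is an
automorphism. Thus it is zero. It follows that $\Lambda(A)$ is abelian,
and comparison of top coefficients shows that $A^*$ is abelian. Each $T_i$
is $\Delta$-invariant, so $(A\cap T_i)^*\leq A^*\cap T_i$. Therefore
\[
\dim(A^*\cap T_i)\geq\dim(A\cap T_i)\qquad(0\leq i\leq d).
\]

It remains to find a strict inequality. Let $i<d$ be greatest such that
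$A\cap T_i$ is not $\beta$-invariant, and put $U=A\cap T_{i+1}$. Then
$U[z]=\Lambda(U)\leq\Lambda(A)$, and $U\leq A^*$. Choose $a\in A\cap T_i$
with $a\beta\notin A$, and write
\[
a\beta(z)=a+c_1z+c_2z^2,\qquad c_1,c_2\in T_{i+1}.
\]
Setting $z=1$ shows that $c_1$ and $c_2$ do not both lie in $U$. If
$c_2\notin U$, then $c_2\in A^*\setminus U$. If $c_2\in U$, then
$a+c_1z\in\Lambda(A)$, so $c_1\in A^*\setminus U$. In either case
$A^*\cap T_{i+1}>U$.
\end{proof}

\begin{prop}\label{prop:subnormal}
Let $p\geq5$, let $G$ be a $p$-group, and let $G^\circ\unlhd G$. If
$G^\circ$ has an elementary abelian subgroup of order $p^r$, then it has
one, say $A$, with $A\unlhd A^G$.
\end{prop}

\begin{proof}
Fix a chief series $G=G_0>\cdots>G_d=1$. Among the elementary abelian
subgroups of $G^\circ$ of order $p^r$, choose $A$ so that
$\sum_i\lambda(A\cap G_i)$ is maximal. Put $H_0=G$ and $H_{j+1}=A^{H_j}$.
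Since $A$ is subnormal, there is a least $k$ with $H_k=A$. If $k\leq2$,
then $A=H_2\unlhd H_1=A^G$.

Suppose that $k\geq3$, and put $P=H_{k-1}$ and $Q=H_{k-2}$. Then
\[
A\unlhd P\unlhd Q\unlhd H_{k-3},
\]
and $A$ is not normal in $Q$. As $Q=A^{H_{k-3}}$, there are
$g\in H_{k-3}$ and $b\in A^g$ with $A^b\neq A$. We have
$A^g\unlhd P^g\unlhd Q$, so
\begin{equation}\label{eq:cubic}
[Q,b]\leq P^g,\qquad [P^g,b]\leq A^g,\qquad [A^g,b]=1.
\end{equation}

The groups $A^{b^i}$ are abelian normal subgroups of $P$. By Fitting's
theorem,
\[
T=AA^bA^{b^2}\leq G^\circ
\]
has class at most $3$. For $a\in A$, write $a_i=a^{b^i}$. By
\eqref{eq:cubic}, $b$ centralizes $[a,b,b]=a_1^{-1}a_0a_1^{-1}a_2$. Thus
\[
a_1^{-1}a_0a_1^{-1}a_2=a_2^{-1}a_1a_2^{-1}a_3,
\]
which shows that $a_3\in T$. Hence $b$ normalizes $T$.

By Lemma~\ref{lem:lazard}, $T$ is a Lie algebra over $\Fp$. Let $\beta$ be
the automorphism induced by $b$, and put $\Delta=\beta-1$. If
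$X\unlhd Y\leq T$ and $[Y,b]\leq X$, then $y^b\in yX=y+X$ for all
$y\in Y$, so $Y\Delta\leq X$. Applying this to the series
\[
T\unrhd T\cap P^g\unrhd T\cap A^g\unrhd1
\]
gives $\Delta^3=0$. In the same way, the subspaces $T_i=T\cap G_i$ satisfy
$T_i\Delta\leq T_{i+1}$. The subalgebra $A^*$ provided by
Lemma~\ref{lem:limit} is an elementary abelian subgroup of $G^\circ$ of
order $p^r$, and it contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Proposition~\ref{prop:subnormal} with $G^\circ=A^G$, there is an
elementary abelian subgroup $A_1\leq A^G$ of order $|A|$ that is normal
in $H=A_1^G$. Theorem~\ref{thm:char} gives a characteristic subgroup $N_1$
of $H$, of exponent $p$ and class at most $4$, with $|N_1|\geq|A|$. Then
$N_1\unlhd G$ and $N_1\leq A^G$. Take for $N$ the term of order $|A|$ in
a chief series of $G$ passing through $N_1$.
\end{proof}

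\section{Maximal Elementary Abelian Subgroups}

We now bound the order of the normal subgroups provided by
Theorem~\ref{thm:normal}.

\begin{lem}\label{lem:count}
Let $G$ be a $p$-group with a maximal elementary abelian subgroup $E$ of
rank $n$. Let $N\neq1$ be a normal subgroup of exponent $p$ and class at
most $c$, where $c<p$, and put $k=\lambda(E\cap N)$. Then $k\geq1$ and
\[
\lambda(N)\leq\binom{k+c-1}{c}p^{n-k}\leq p^{n-1}.
\]
\end{lem}

\begin{proof}
Put $E_0=E\cap N$, and write $E=E_0\times E_1$. Since $N$ has exponent $p$
and $E$ is maximal, $C_N(E)=E_0$. This group contains $N\cap Z(G)\neq1$,
so $k\geq1$.

Regard $N$ as a Lie algebra over $\Fp$ by Lemma~\ref{lem:lazard}. Choose a
basis $e_1,\ldots,e_k$ of $E_0$ and integers
$1\leq d_1\leq\cdots\leq d_k$ such that, for every $d$, the subspace
$E_0\cap\gamma_d(N)$ is spanned by the $e_i$ with $d_i\geq d$. The $i$th
coordinate function on $E_0$ vanishes on $E_0\cap\gamma_{d_i+1}(N)$. It
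therefore extends to a linear form $\varphi_i$ on $N$ that vanishes on
$\gamma_{d_i+1}(N)$.

Let $X_j$ be the operator $x\mapsto[x,e_j]$ on the Lie algebra $N$. These
operators are nilpotent. They commute with one another and with the
action of $E_1$, because $E$ is abelian. Consider the linear forms
\begin{equation}\label{eq:forms}
x\longmapsto\varphi_i(x^gX),
\end{equation}
where $1\leq i\leq k$, $g\in E_1$, and $X$ is a monomial in
$X_1,\ldots,X_k$, possibly of degree zero. Their common kernel $W$ is
invariant under $E_1$ and under all the $X_j$.

Suppose that $W\neq0$. Then the common kernel of the $X_j$ on $W$ is
nonzero, and the $p$-group $E_1$ fixes a nonzero vector $x$ in it. Thus
$x\in C_N(E)=E_0$. But $\varphi_i(x)=0$ for all $i$, so $x=0$, a
contradiction. Hence $W=0$, and the forms \eqref{eq:forms} span the dual
space of $N$.

If $X$ has degree at least $c$, then $X=0$. If $X$ involves some $X_j$
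with $j\geq i$, then its image lies in
$\gamma_{d_j+1}(N)\leq\gamma_{d_i+1}(N)$, and the form \eqref{eq:forms} is
zero. So for each $i$ we need only the monomials of degree at most $c-1$
in $X_1,\ldots,X_{i-1}$. There are $\binom{i+c-2}{c-1}$ of these.
Consequently,
\[
\lambda(N)\leq|E_1|\sum_{i=1}^k\binom{i+c-2}{c-1}
=\binom{k+c-1}{c}p^{n-k}.
\]
Finally,
\[
\binom{k+c-1}{c}=\prod_{j=1}^{k-1}\frac{j+c}{j}
\leq(c+1)^{k-1}\leq p^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $E$ be a maximal elementary abelian $p$-subgroup of rank $n$, and let
$S$ be a Sylow $p$-subgroup of $G$ containing $E$. Then $E$ is maximal
elementary abelian in $S$, and $\rk(S)=\rk(G)\geq1$. By
Theorem~\ref{thm:normal}, $S$ has a normal subgroup $N$ of exponent $p$
and class at most $4$ with $\lambda(N)=\rk(G)$. Since $4<p$,
Lemma~\ref{lem:count} gives $\rk(G)\leq p^{n-1}$.
\end{proof}

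\begin{proof}[Proof of Corollary~\ref{cor:coh}]
By Quillen's theorem \cite{Quillen}, the irreducible components of $X$
correspond to the conjugacy classes of maximal elementary abelian
$p$-subgroups of $G$, and the dimension of a component is the rank of the
corresponding subgroup. In particular, $\dim X=\rk(G)$. If a component has
dimension $n$, then $n\geq1$ because $p$ divides $|G|$, and
Theorem~\ref{thm:rank} gives $\dim X\leq p^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
Apply Theorem~\ref{thm:normal} to $G\rtimes P$ and an elementary abelian
subgroup of $G$ of largest rank. We obtain a $P$-invariant subgroup
$N\leq G$ of exponent $p$ and class at most $4$ with $\lambda(N)=\rk(G)$.
By Lemma~\ref{lem:lazard}, $N$ is an $\Fp P$-module. Its socle is
$C_N(P)$, which has dimension at most $k$. The injective hull of the
trivial module is $\Fp P$, so $N$ embeds in $(\Fp P)^k$. Hence
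$\rk(G)\leq k|P|$.
\end{proof}

\begin{rem}
The hypothesis $p\geq5$ is used in two ways. It makes the Lazard
correspondence available for groups of class at most $4$, and it permits
the interpolation in degree $4$ in Lemma~\ref{lem:limit}. By
Lemma~\ref{lem:count}, the case $p=3$ of Question~\ref{ques:GM} would
follow if every $3$-group of $3$-rank $r$ had a normal subgroup of order
$3^r$, exponent $3$ and class at most $2$. We do not know whether this is
true.
\end{rem}

\end{document}
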